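\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ap}{\mathbf a_p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}

\title{A short variational proof of existence for\\ nonlocal doubly nonlinear diffusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Solera and Toledo on nonlocal doubly nonlinear problems of $p$-Laplacian type in metric random walk spaces. The stationary problem is solved, for arbitrary maximal monotone graphs, by minimising one convex functional, with no approximation and no division into cases. The diffusion problems with dynamical and with nonlinear boundary conditions are then handled by a common argument, which gives both mild and strong solutions. No hypothesis is added, and the nonsingularity assumption on the random walk is dropped.

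\medskip
\noindent\textbf{Keywords:} random walks, nonlocal $p$-Laplacian, maximal monotone graphs, dynamical boundary conditions, direct method.

\noindent\textbf{MSC:} 35K55, 47H06, 47J35.
\end{abstract}

\section{Introduction and preliminaries}

This note concerns three problems posed in a subset $\Omega=\Omega_1\cup\Omega_2$ of a metric random walk space $[X,d,m]$. They are driven by the nonlocal Leray--Lions operator
\begin{equation}\label{defA}
Au(x):=-\int_\Omega \ap\big(x,y,u(y)-u(x)\big)\,dm_x(y),\qquad x\in\Omega,
\end{equation}
whose prototype has $\ap(x,y,r)=|r|^{p-2}r$. Let $\gamma$ and $\beta$ be maximal monotone graphs in $\R\times\R$ with $0\in\gamma(0)\cap\beta(0)$. The first problem is stationary:
\begin{equation}\label{stat}
\gamma(u)+Au\ni\varphi\ \text{ in }\Omega_1,\qquad \beta(u)+Au\ni\varphi\ \text{ in }\Omega_2 .
\end{equation}
The other two are the diffusion problem with dynamical boundary conditions,
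\begin{equation}\label{dyn}
\begin{cases}
v_t+Au=f,\quad v\in\gamma(u)&\text{in }(0,T)\times\Omega_1,\\
v_t+Au=f,\quad v\in\beta(u)&\text{in }(0,T)\times\Omega_2,\\
v(0)=v_0&\text{in }\Omega,
\end{cases}
\end{equation}
and the diffusion problem with nonlinear boundary conditions,
\begin{equation}\label{nbc}
\begin{cases}
v_t+Au=f,\quad v\in\gamma(u)&\text{in }(0,T)\times\Omega_1,\\
-Au\in\beta(u)&\text{in }(0,T)\times\Omega_2,\\
v(0)=v_0&\text{in }\Omega_1.
\end{cases}
\end{equation}
The names come from the choice $\Omega_1=W$ and $\Omega_2=\partial_mW:=\{x\notin W: m_x(W)>0\}$. The restriction of $Au$ to $\Omega_2$ is then the nonlocal Neumann operator $\mathcal N_1^{\ap}u$ of \cite{MST}. Since the graphs may be multivalued and may have bounded domain or range, obstacle, Stefan, Hele-Shaw and porous medium problems are all included.

These problems were solved by Solera and Toledo \cite{ST}. Their central result, \cite[Theorem 2.7]{ST}, states that \eqref{stat} has a solution for every $\varphi\in L^{p'}$ whose integral lies strictly between the bounds imposed by the ranges of $\gamma$ and $\beta$. On it they build the existence of mild and strong solutions of \eqref{dyn} and \eqref{nbc}, \cite[Theorems 3.4 and 3.10]{ST}. We reprove all three results in full, as Theorems \ref{exist}, \ref{thdyn} and \ref{thnbc}, together with the accompanying comparison principles.

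The stationary proof in \cite{ST} adapts the method used for local equations in \cite{AIMT07,BCS}. It introduces a truncated Yosida approximation with two parameters, proves monotonicity in each, and takes two successive limits in three separate cases. We start instead from the observation that \emph{the operator \eqref{defA} is always the gradient of a convex functional}. This fails for general local Leray--Lions operators, but here the flux is an increasing function of one real variable. Problem \eqref{stat} is therefore an Euler--Lagrange equation, and the condition on $\int\varphi$ gives coercivity through two affine minorants. This is done in Section \ref{secstat}.

Section \ref{secevol} treats \eqref{dyn} and \eqref{nbc} together. The closure of the domain of the generator is found from simple functions, without barriers. A single criterion, Proposition \ref{strong}, gives the strong solutions of both problems. It replaces the identification of weak limits of fluxes, the chain rule in time and the successive approximations of $\beta$ in \cite{ST}. No result of \cite{ST} is used. Apart from textbook analysis, the proofs rely only on the convergence theorem for the implicit Euler scheme (Theorem \ref{semigroup}), which \cite{ST} quotes for the same purpose.

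The individual tools have a long history. The condition on $\int\varphi$ is of Landesman--Lazer type \cite{LL}, and its role in semicoercive problems and in the range of a sum of monotone operators is classical \cite{BH,Hess}. Gal and Warma \cite{GW} used subdifferentials to obtain such a condition for local $p$-Laplace problems with two continuous odd nonlinearities satisfying a doubling condition. The gradient structure of the nonlocal $p$-Laplacian itself is well known \cite{AMRT}. In Proposition \ref{strong}, the idea of bounding $u$ on a set of definite measure comes from \cite[Lemma 4.2]{AIMT06} and \cite{ST}. The energy estimate there is the one in \cite{ST}, which goes back to \cite{AL}, and the last step is the differentiability argument of Crandall and Liggett \cite{CL} and B\'enilan \cite{Ben}. For $p=2$ and a convolution kernel see \cite{AMRT08}. For recent work with single-valued nonlinearities on weighted graphs and on metric graphs, see \cite{BHSW} and \cite{MT}.

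\subsection{The random walk and the Poincar\'e inequality}

A metric random walk space $[X,d,m]$ is a Polish space $(X,d)$ carrying Borel probability measures $m_x$, $x\in X$, which have finite first moments and depend measurably on $x$. A $\sigma$-finite measure $\nu$ is \emph{reversible} if the measure $dm_x(y)\,d\nu(x)$ on $X\times X$ is symmetric.

\begin{assumption}
The measure $\nu$ is reversible, $\Omega_1$ and $\Omega_2$ are disjoint Borel sets of finite positive measure, $\Omega=\Omega_1\cup\Omega_2$, and $1<p<\infty$.
\end{assumption}

Let $\mu$ be the restriction of $dm_x(y)\,d\nu(x)$ to $\Omega\times\Omega$. Both marginals of $\mu$ are at most $\nu$, so $\nabla u(x,y):=u(y)-u(x)$ defines a bounded linear map $\nabla:L^p(\Omega)\to L^p(\mu)$. Integrals and Lebesgue spaces on subsets of $\Omega$ refer to $\nu$, while $\|\nabla u\|_p$ is the norm in $L^p(\mu)$. We write $\overline u$ for the mean of $u$ over $\Omega$, and $p'=p/(p-1)$.

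\begin{assumption}
There is $\Lambda>0$ such that
\begin{equation}\label{poinc}
\|u-\overline u\|_p\le\Lambda\|\nabla u\|_p\qquad\text{for all }u\in L^p(\Omega).
\end{equation}
\end{assumption}

This follows from \cite[Assumption 5]{ST} on taking $Z=\Omega$ there. We need neither a separate connectedness assumption nor \cite[Assumption 3]{ST}, which requires that $m_x$ and $\nu$ not be mutually singular on $\Omega$ for a.e.\ $x$.

\subsection{Maximal monotone graphs}

We recall some facts from \cite[Chapter II]{Brezis}. A maximal monotone graph $\vartheta$ in $\R\times\R$ is the subdifferential of a proper, convex, lower semicontinuous function $j$, and $\vartheta^{-1}=\partial j^*$, where $j^*$ is the Legendre transform. The range of $\vartheta$ is an interval, and $(I+\vartheta)^{-1}$ is a $1$-Lipschitz function on $\R$. When $0\in\vartheta(0)$ we normalise $j(0)=0$, so that $j^*\ge0$.

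A \emph{simple family} $\theta=(\theta_x)_{x\in\Omega}$ is a family of maximal monotone graphs $\theta_x=\partial j_x$ such that $j_x$ does not depend on $x$ within each piece of some finite measurable partition of $\Omega$. The notation $v\in\theta(u)$ means that $v(x)\in\theta_x(u(x))$ a.e. For measurable $S\subset\Omega$ put
\[
\cR^-_\theta(S):=\int_S\inf\Ran\theta_x\,d\nu(x),\qquad \cR^+_\theta(S):=\int_S\sup\Ran\theta_x\,d\nu(x).
\]
These may equal $-\infty$ and $+\infty$, respectively. Suppose that $\cR_\theta^-(S)<a\le b<\cR_\theta^+(S)$. Choosing two suitable points on each of the finitely many graphs, we get simple functions $r_\pm$, $z_\pm$ on $S$ with
\begin{equation}\label{zpm}
z_\pm\in\theta(r_\pm),\qquad \int_Sz_-<a\le b<\int_Sz_+ .
\end{equation}

\subsection{Mild and strong solutions}

Let $Y$ be a real $L^1$ space. An operator $\cB\subset Y\times Y$ is \emph{$T$-accretive} if
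\[
\|(v-\hat v)^+\|\le\|(v-\hat v+\lambda(g-\hat g))^+\|\qquad\text{for all }(v,g),(\hat v,\hat g)\in\cB,\ \lambda>0.
\]
It is then \emph{accretive}, that is, the same inequality holds without the positive parts.

Let $v_0\in Y$ and $f\in L^1(0,T;Y)$. For a partition $0=t_0<\dots<t_n=T$, the implicit Euler scheme for $v'+\cB v\ni f$, $v(0)=v_0$, is
\begin{equation}\label{scheme}
\Big(v^i,\ f^i-\frac{v^i-v^{i-1}}{t_i-t_{i-1}}\Big)\in\cB,\qquad i=1,\dots,n.
\end{equation}
The step function equal to $v^0$ at $0$ and to $v^i$ on $(t_{i-1},t_i]$ is an \emph{$\varepsilon$-approximate solution} if the mesh, $\|v^0-v_0\|$ and $\sum_i\int_{t_{i-1}}^{t_i}\|f-f^i\|\,dt$ are all at most $\varepsilon$. A \emph{mild solution} is a function in $C([0,T];Y)$ which is a uniform limit of $\varepsilon$-approximate solutions as $\varepsilon\to0$. A \emph{strong solution} is a function $v\in W^{1,1}(0,T;Y)$ with $v(0)=v_0$ and $(v(t),f(t)-v'(t))\in\cB$ for a.e.\ $t$.

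The bracket
\[
[a,b]:=\lim_{s\downarrow0}\frac{\|a+sb\|-\|a\|}{s}=\inf_{s>0}\frac{\|a+sb\|-\|a\|}{s}
\]
is upper semicontinuous in $a$ and $1$-Lipschitz in $b$, and $[a,b+\alpha a]=[a,b]+\alpha\|a\|$ for $\alpha\in\R$.

\begin{theorem}[{\cite{Ben,CE}; see also \cite[Theorem 4.1]{Barbu}}]\label{semigroup}
Let $\cB$ be accretive, $v_0\in\overline{\Dom\cB}$ and $f\in L^1(0,T;Y)$. If $\varepsilon$-approximate solutions exist for every $\varepsilon>0$, then they converge uniformly on $[0,T]$, as $\varepsilon\to0$, to a unique mild solution $v$. For all $(\hat v,\hat g)\in\cB$ and $0\le t\le s\le T$,
\begin{equation}\label{integral}
\|v(s)-\hat v\|-\|v(t)-\hat v\|\le\int_t^s[v(\tau)-\hat v,f(\tau)-\hat g]\,d\tau .
\end{equation}
\end{theorem}

We only use the partitions $t_i=ih$ with $h=T/n$, and we write $v_h$ and $f_h$ for the step functions with values $v^i$ and $f^i$.

\section{The nonlocal stationary problem}\label{secstat}

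\subsection{Nonlocal Leray--Lions operators as gradients}

The hypotheses on $\ap$ are those of \cite{MST,ST}.

\begin{assumption}
The function $\ap(x,y,r)$ is measurable in $(x,y)$. For $\mu$-a.e.\ $(x,y)$ it is continuous and strictly increasing in $r$, and for all $r\in\R$,
\[
\ap(x,y,r)=-\ap(y,x,-r),\qquad |\ap(x,y,r)|\le C_p(1+|r|^{p-1}),\qquad \ap(x,y,r)\,r\ge c_p|r|^p,
\]
where $c_p,C_p>0$ are constants.
\end{assumption}

We abbreviate $\ap(x,y,\nabla u(x,y))$ to $\ap(\nabla u)$. Let $u,\xi\in L^p(\Omega)$. Jensen's inequality gives
\begin{equation}\label{growth}
\|Au\|_{p'}\le\|\ap(\nabla u)\|_{L^{p'}(\mu)}\le C\big(1+\|\nabla u\|_p^{p-1}\big).
\end{equation}
Exchanging $x$ and $y$ preserves $\mu$ and changes the sign of $\ap(\nabla u)$. Hence
\begin{equation}\label{parts}
\int_\Omega\xi\,Au=\frac12\int\ap(\nabla u)\,\nabla\xi\,d\mu,
\end{equation}
and in particular
\begin{equation}\label{two}
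\int_\Omega Au=0,\qquad\int_\Omega u\,Au\ge\frac{c_p}2\|\nabla u\|_p^p .
\end{equation}

\begin{lemma}\label{energy}
Let $G(x,y,r):=\int_0^r\ap(x,y,s)\,ds$. The functional $E(u):=\frac12\int G(x,y,\nabla u)\,d\mu$ is finite, convex and lower semicontinuous on $L^p(\Omega)$, and
\[
E(u)\ge\frac{c_p}{2p}\|\nabla u\|_p^p,\qquad \frac{d}{dt}\Big|_{t=0}E(u+t\xi)=\int_\Omega\xi\,Au .
\]
\end{lemma}

\begin{proof}
The function $G(x,y,\cdot)$ is convex and $C^1$, and $\frac{c_p}p|r|^p\le G(x,y,r)\le C_p(|r|+|r|^p)$. Together with Fatou's lemma, this gives everything but the derivative. For $|t|\le1$, the difference quotients of the integrand are dominated by $C_p(1+(|\nabla u|+|\nabla\xi|)^{p-1})|\nabla\xi|\in L^1(\mu)$. We may therefore differentiate under the integral and apply \eqref{parts}.
\end{proof}

\subsection{Uniqueness and existence of solutions}

Given a simple family $\theta$ and $\varphi\in L^1(\Omega)$, consider the problem
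\[
(P^\theta_\varphi)\qquad v\in\theta(u),\qquad v+Au=\varphi\quad\text{a.e.\ in }\Omega .
\]
Problem \eqref{stat} is the case $\theta=\gamma$ on $\Omega_1$ and $\theta=\beta$ on $\Omega_2$. A \emph{solution} is a pair $(u,v)\in L^p(\Omega)\times L^1(\Omega)$ satisfying both relations. For a \emph{subsolution} the equality is replaced by $\le$, and for a \emph{supersolution} by $\ge$. By \eqref{growth}, a solution has $\ap(\nabla u)\in L^{p'}(\mu)$, and it has $v\in L^{p'}(\Omega)$ whenever $\varphi\in L^{p'}(\Omega)$.

\begin{theorem}[Contraction and comparison]\label{comp}
Let $(u_1,v_1)$ be a subsolution of $(P^\theta_{\varphi_1})$ and $(u_2,v_2)$ a supersolution of $(P^\theta_{\varphi_2})$. Then
\begin{equation}\label{contr}
\int_\Omega(v_1-v_2)^+\le\int_\Omega(\varphi_1-\varphi_2)^+ .
\end{equation}
If $\varphi_1\le\varphi_2$ and $\varphi_1\ne\varphi_2$, then $v_1\le v_2$, $v_1\neq v_2$ and $u_1\le u_2$. Two solutions with the same datum have the same $v$, and their functions $u$ differ by a constant.
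\end{theorem}

\begin{proof}
Let $S:=\{u_1>u_2\}\cup\{v_1>v_2\}$. Since the graphs are monotone, $u_1-u_2$ and $v_1-v_2$ are both nonnegative on $S$ and nonpositive outside $S$. In particular $\nabla u_2\ge\nabla u_1$ on $S\times(\Omega\setminus S)$. By \eqref{parts} with $\xi=\chi_S$ and symmetry,
\[
Q:=\int_S(Au_1-Au_2)=\int_{S\times(\Omega\setminus S)}\big(\ap(\nabla u_2)-\ap(\nabla u_1)\big)\,d\mu\ge0 .
\]
Subtracting the two inequalities and integrating over $S$ gives $\int_\Omega(v_1-v_2)^++Q\le\int_S(\varphi_1-\varphi_2)$. This proves \eqref{contr}.

Let $\varphi_1\le\varphi_2$. Then $Q=0$ and $v_1\le v_2$, so $S=\{u_1>u_2\}$ up to a null set. The integrand of $Q$ is now strictly positive, so $\mu(S\times(\Omega\setminus S))=0$. Thus $\nabla\chi_S=0$, and $\chi_S$ is constant by \eqref{poinc}. If also $\varphi_1\ne\varphi_2$, then \eqref{two} gives $\int v_1\le\int\varphi_1<\int\varphi_2\le\int v_2$. The set $\{v_1<v_2\}$ then has positive measure and is disjoint from $S$, so $S$ is null.

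For two solutions with the same datum, \eqref{contr} gives $v_1=v_2$, hence $Au_1=Au_2$. By \eqref{parts} with $\xi=u_1-u_2$ and strict monotonicity, $\nabla u_1=\nabla u_2$. We conclude by \eqref{poinc}.
\end{proof}

The next theorem is the main existence result.

\begin{theorem}\label{exist}
Let $\theta$ be a simple family. If $\varphi\in L^{p'}(\Omega)$ and
\[
\cR_\theta^-(\Omega)<\int_\Omega\varphi<\cR_\theta^+(\Omega),
\]
then $(P_\varphi^\theta)$ has a solution $(u,v)\in L^p(\Omega)\times L^{p'}(\Omega)$.
\end{theorem}

\begin{proof}
We minimise over $L^p(\Omega)$ the functional
\[
F(u):=E(u)+J(u)-\int_\Omega\varphi u,\qquad J(u):=\int_\Omega j_x(u(x))\,d\nu(x).
\]

\emph{Step 1. A minimiser exists.} Take $r_\pm,z_\pm$ as in \eqref{zpm}, with $S=\Omega$ and $a=b=\int\varphi$. Then $\pm\int(z_\pm-\varphi)\ge\delta$ for some $\delta>0$. Since $z_\pm\in\partial j_x(r_\pm)$ and these functions are simple,
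\[
j_x(s)\ge z_\pm(x)\,s-C\qquad\text{for all }s\in\R .
\]
Hence $J$ takes values in $(-\infty,+\infty]$, and it is lower semicontinuous by Fatou's lemma applied to $j_x(u)-z_+u+C$. It is also convex, and finite at $r_+$. Using $z_+$ if $\overline u\ge0$ and $z_-$ otherwise, we get from \eqref{poinc}
\[
J(u)-\int_\Omega\varphi u\ge\overline u\int_\Omega(z_\pm-\varphi)+\int_\Omega(z_\pm-\varphi)(u-\overline u)-C\ge\delta|\overline u|-C\|\nabla u\|_p-C .
\]
Now $E(u)\ge\frac{c_p}{2p}\|\nabla u\|_p^p$ with $p>1$, and $\|u\|_p\le C(|\overline u|+\|\nabla u\|_p)$. So $F(u)\to\infty$ as $\|u\|_p\to\infty$. Being proper, convex and lower semicontinuous on a reflexive space, $F$ has a minimiser $u$.

\emph{Step 2. The minimiser is a solution.} Put $v:=\varphi-Au\in L^{p'}(\Omega)$, and let $w\in L^p(\Omega)$ have $J(w)<\infty$. For $0<t<1$, minimality and the convexity of $J$ give
\[
0\le\frac{E(u+t(w-u))-E(u)}t+J(w)-J(u)-\int_\Omega\varphi(w-u).
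\]
Letting $t\downarrow0$ and using Lemma \ref{energy}, we obtain
\begin{equation}\label{vi}
J(w)-J(u)\ge\int_\Omega v(w-u).
\end{equation}
Fix $k$, and let $w:=(I+\theta_x)^{-1}(u+v)$ on $S_k:=\{|u|+|v|\le k\}$ and $w:=u$ elsewhere. On $S_k$ the function $w$ is bounded and $u+v-w\in\partial j_x(w)$. Therefore
\[
j_x(w)-j_x(u)\le v(w-u)-(w-u)^2\qquad\text{a.e.\ in }\Omega .
\]
Thus $J(w)<\infty$, and comparison with \eqref{vi} forces $w=u$. This says that $v\in\theta(u)$ on $S_k$, and $k$ is arbitrary.
\end{proof}

\section{The doubly nonlinear diffusion problems}\label{secevol}

From now on $\theta=\gamma$ on $\Omega_1$ and $\theta=\beta$ on $\Omega_2$, with $0\in\gamma(0)\cap\beta(0)$. We write $\cR^\pm$ for $\cR_\theta^\pm$, and $j^*(v)$ for the function $x\mapsto j_x^*(v(x))$. Note that $\cR^-(S)\le0\le\cR^+(S)$ for every $S$. Let $D$ be the set on which the time derivative acts: $D=\Omega$ for \eqref{dyn}, and $D=\Omega_1$ for \eqref{nbc}.

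\subsection{The associated operator}

\begin{definition}\label{defB}
For $v,g\in L^1(D)$ we write $(v,g)\in\cB_D$ if there is $u\in L^p(\Omega)$ such that
\begin{equation}\label{assoc}
v\in\theta(u)\ \text{ and }\ g=Au\ \text{ in }D,\qquad -Au\in\theta(u)\ \text{ in }\Omega\setminus D .
\end{equation}
\end{definition}

These are the two operators of \cite[Section 3]{ST}. As there, mild and strong solutions of \eqref{dyn} and \eqref{nbc} are by definition those of $v'+\cB_Dv\ni f$, $v(0)=v_0$, in $L^1(D)$. Set
\[
\cC_D:=\{v\in L^1(D):\ \inf\Ran\theta_x\le v(x)\le\sup\Ran\theta_x\ \text{ a.e.}\}.
\]

\begin{theorem}\label{oper}
The operator $\cB_D$ is $T$-accretive, and $\overline{\Dom\cB_D}=\cC_D$. If $\lambda>0$, $\varphi\in L^{p'}(D)$ and
\begin{equation}\label{range}
\cR^-(D)+\lambda\cR^-(\Omega\setminus D)<\int_D\varphi<\cR^+(D)+\lambda\cR^+(\Omega\setminus D),
\end{equation}
then $\varphi=v+\lambda g$ for some $(v,g)\in\cB_D$ with $v,g\in L^{p'}(D)$.
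\end{theorem}

\begin{proof}
Let $\sigma$ be the simple family equal to $\lambda^{-1}\theta$ on $D$ and to $\theta$ elsewhere, and extend $\varphi\in L^1(D)$ by zero. Then $(v,(\varphi-v)/\lambda)\in\cB_D$ if and only if $v=\lambda z|_D$ for a solution $(u,z)$ of $(P^\sigma_{\varphi/\lambda})$. So Theorem \ref{comp} gives the $T$-accretivity, and Theorem \ref{exist} gives the last assertion.

The set $\cC_D$ is closed and contains $\Dom\cB_D$. Since the ranges are intervals, the simple functions $v$ with $v(x)\in\Ran\theta_x$ are dense in $\cC_D$. For such a $v$, choose a simple function $r$ with $v\in\theta(r)$ in $D$. Apply Theorem \ref{exist}, with datum $0$, to the family equal to the vertical line $\{r(x)\}\times\R$ for $x\in D$ and to $\theta$ elsewhere. Its two bounds are $\pm\infty$, so the hypothesis holds. We get $u\in L^p(\Omega)$ with $u=r$ in $D$ and $-Au\in\theta(u)$ in $\Omega\setminus D$. Hence $v\in\Dom\cB_D$.
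\end{proof}

\subsection{A criterion for strong solutions}

\begin{proposition}\label{strong}
Let $v_0\in\cC_D$, and assume that
\begin{equation}\label{reg}
v_0\in L^{p'}(D),\qquad\int_Dj^*(v_0)<\infty,\qquad f\in L^{p'}(0,T;L^{p'}(D)).
\end{equation}
Suppose that for each $h=T/n$ the scheme \eqref{scheme} for $\cB_D$ has a solution with $v^0=v_0$, where $f_h\to f$ in $L^1(0,T;L^1(D))$ and $(f_h)$ is bounded in $L^{p'}(0,T;L^{p'}(D))$. If the mild solution $v$ satisfies
\begin{equation}\label{inside}
\cR^-(D)<\int_Dv(t)<\cR^+(D)\qquad\text{for all }t\in[0,T],
\end{equation}
then $v\in W^{1,p'}(0,T;L^{p'}(D))$ and $v$ is a strong solution.
\end{proposition}

\begin{proof}
Put $q^i:=(v^i-v^{i-1})/h$, and let $u^i$ correspond to $(v^i,f^i-q^i)\in\cB_D$ as in \eqref{assoc}. Thus $q^i=f^i-Au^i\in L^{p'}(D)$. The constants below do not depend on $i$ or on small $h$.

\emph{Step 1. The gradient controls $u^i$.} By \eqref{inside}, continuity and \eqref{zpm}, there are simple functions $r_\pm$ and $z_\pm\in\theta(r_\pm)$ on $D$ with $\int_Dz_-<\int_Dv(t)<\int_Dz_+$ for all $t$. The functionals
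\[
w\mapsto\int_D\min\{1,(z_+-w)^+\},\qquad w\mapsto\int_D\min\{1,(w-z_-)^+\}
\]
are $1$-Lipschitz on $L^1(D)$ and positive on the compact set $v([0,T])$. Since $v_h\to v$ uniformly, there is $\eta>0$ such that, for small $h$, both are at least $\eta$ at every $v^i$. So the sets $\{v^i<z_+\}$ and $\{v^i>z_-\}$ have measure at least $\eta$.

Let $L$ be a bound for $|r_\pm|$. By monotonicity, $u^i\le L$ on the first set and $u^i\ge-L$ on the second. On one of them, therefore, $|u^i-\overline{u^i}|\ge|\overline{u^i}|-L$. Now \eqref{poinc} gives $\eta^{1/p}(|\overline{u^i}|-L)\le\Lambda\|\nabla u^i\|_p$, and hence
\begin{equation}\label{mean}
\|u^i\|_p\le C\big(1+\|\nabla u^i\|_p\big).
\end{equation}

\emph{Step 2. Regularity in time.} Since $u^i\in\partial j^*_x(v^i)$ in $D$, we have $hq^iu^i\ge j^*(v^i)-j^*(v^{i-1})$. Summing and using $j^*\ge0$, we get $h\sum_iq^iu^i\ge-j^*(v_0)$ a.e.\ in $D$. In $\Omega\setminus D$ we have $u^iAu^i\le0$, because $0\in\theta(0)$. By \eqref{two} and \eqref{mean},
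\[
\frac{c_p}2\,h\sum_i\|\nabla u^i\|_p^p\le h\sum_i\int_D(f^i-q^i)u^i\le\int_Dj^*(v_0)+Ch\sum_i\|f^i\|_{p'}\big(1+\|\nabla u^i\|_p\big).
\]
Young's inequality yields $h\sum_i\|\nabla u^i\|_p^p\le C$. By \eqref{growth}, the step functions $q_h$ with values $q^i$ are then bounded in $L^{p'}(0,T;L^{p'}(D))$. Let $q$ be a weak limit point as $h\to0$. By H\"older's inequality, $\|v_h(t)-v_0-\int_0^tq_h\|_{p'}\le Ch^{1/p}$. Thus $v(t)=v_0+\int_0^tq$, and $v\in W^{1,p'}(0,T;L^{p'}(D))$.

\emph{Step 3. The equation.} Almost every $t\in(0,T)$ is both a point of differentiability of $v$ and a Lebesgue point of $f$, as functions with values in $L^{p'}(D)$. Fix such a $t$ and put $g:=f(t)-v'(t)$. By \eqref{inside}, the function $v(t)+\lambda g$ satisfies \eqref{range} for some small $\lambda>0$. So
\[
v(t)+\lambda g=\hat v+\lambda\hat g\qquad\text{with }(\hat v,\hat g)\in\cB_D .
\]
Let $e:=v(t)-\hat v$, so that $f(t)-\hat g=v'(t)-e/\lambda$. Divide \eqref{integral} by $s-t$ and let $s\downarrow t$. The properties of the bracket give
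\[
[e,v'(t)]\le[e,f(t)-\hat g]=[e,v'(t)]-\|e\|_1/\lambda .
\]
Hence $e=0$, and $(v(t),g)=(\hat v,\hat g)\in\cB_D$.
\end{proof}

\subsection{Dynamical boundary conditions}

\begin{theorem}\label{thdyn}
Let $D=\Omega$, $v_0\in\cC_\Omega$ and $f\in L^1(0,T;L^1(\Omega))$. Assume that
\[
\cR^-(\Omega)<M(t):=\int_\Omega v_0+\int_0^t\!\!\int_\Omega f<\cR^+(\Omega)\qquad\text{for all }t\in[0,T].
\]
Then \eqref{dyn} has a unique mild solution $v$. If $\tilde v$ is the mild solution for other such data $\tilde v_0,\tilde f$, then
\begin{equation}\label{Tcontr}
\int_D(v(t)-\tilde v(t))^+\le\int_D(v_0-\tilde v_0)^++\int_0^t\!\!\int_D(f-\tilde f)^+\qquad\text{for all }t\in[0,T].
\end{equation}
If \eqref{reg} also holds, then $v$ is a strong solution.
\end{theorem}

\begin{proof}
Let $v^0:=v_0$, and let $f^i$ be the average of $f$ over $(t_{i-1},t_i)$. Then $f_h\to f$ in $L^1(0,T;L^1(\Omega))$, and
\begin{equation}\label{Mi}
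\cR^-(\Omega)<M_i:=\int_\Omega\Big(v^0+h\sum_{l=1}^if^l\Big)<\cR^+(\Omega),\qquad i=0,\dots,n,
\end{equation}
because $M_i=M(t_i)$. If $v^0,f^1,\dots,f^n$ are not all in $L^{p'}(\Omega)$, truncate them. We choose the level so high that each changes by less than $h$ in $L^1$ and the finitely many strict inequalities \eqref{Mi} persist.

Suppose that $v^{i-1}\in L^{p'}(\Omega)$ has integral $M_{i-1}$. Then $v^{i-1}+hf^i$ has integral $M_i$, so Theorem \ref{oper} with $\lambda=h$ provides $v^i\in L^{p'}(\Omega)$ solving \eqref{scheme}. By \eqref{two}, $\int v^i=M_i$. The scheme is thus solvable, and Theorem \ref{semigroup} gives a unique mild solution. In the limit, $\int v(t)=M(t)$.

For two sets of data, $T$-accretivity gives
\[
\|(v^i-\tilde v^i)^+\|_1\le\|(v^{i-1}-\tilde v^{i-1})^+\|_1+h\|(f^i-\tilde f^i)^+\|_1 .
\]
Summing and letting $h\to0$ proves \eqref{Tcontr}.

Under \eqref{reg} no truncation is needed, and $(f_h)$ is bounded in $L^{p'}(0,T;L^{p'}(\Omega))$ by Jensen's inequality. Since $\int v(t)=M(t)$, Proposition \ref{strong} applies.
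\end{proof}

\subsection{Nonlinear boundary conditions}

As in \cite{ST}, we assume here that $\Ran\beta\ne\{0\}$, that is, $\cR^-(\Omega_2)<\cR^+(\Omega_2)$. In the excluded case, \eqref{nbc} is \eqref{dyn} with data vanishing on $\Omega_2$.

\begin{theorem}\label{thnbc}
Let $D=\Omega_1$, $v_0\in\cC_{\Omega_1}$ and $f\in L^1(0,T;L^1(\Omega_1))$. Assume that both of the following hold:
\begin{align*}
\cR^+(\Omega)=+\infty\quad&\text{or}\quad\int_{\Omega_1}f(t)\le\cR^+(\Omega_2)\ \text{ for a.e.\ }t,\\
\cR^-(\Omega)=-\infty\quad&\text{or}\quad\int_{\Omega_1}f(t)\ge\cR^-(\Omega_2)\ \text{ for a.e.\ }t.
\end{align*}
Then \eqref{nbc} has a unique mild solution $v$, and \eqref{Tcontr} holds for any two sets of such data. If, in addition, \eqref{reg} holds and
\begin{equation}\label{small}
\int_{\Omega_1}v_0^++\int_0^T\!\!\int_{\Omega_1}f^+<\cR^+(\Omega_1),\qquad
\int_{\Omega_1}v_0^-+\int_0^T\!\!\int_{\Omega_1}f^-<-\cR^-(\Omega_1),
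\end{equation}
then $v$ is a strong solution.
\end{theorem}

\begin{proof}
Let $b^\pm:=\cR^\pm(\Omega_2)$ if $\cR^\pm(\Omega)$ is finite, and $b^\pm:=\pm\infty$ otherwise. The open interval $\cI:=(b^-,b^+)$ is nonempty, and by hypothesis $\int_{\Omega_1}f(t)$ lies in its closure for a.e.\ $t$. Fix a constant $c$ with $c\,\nu(\Omega_1)\in\cI$, and set
\[
v^0:=v_0,\qquad f^i:=\Big(1-\frac1n\Big)\frac1h\int_{t_{i-1}}^{t_i}f(t)\,dt+\frac cn .
\]
Then $f_h\to f$ in $L^1(0,T;L^1(\Omega_1))$ and $\int_{\Omega_1}f^i\in\cI$. If these functions are not all in $L^{p'}(\Omega_1)$, truncate them as before, keeping $\int_{\Omega_1}f^i\in\cI$. Truncation leaves $v^0$ in $\cC_{\Omega_1}$, because $0\in\Ran\gamma$.

Suppose that $v^{i-1}\in\cC_{\Omega_1}\cap L^{p'}(\Omega_1)$. Then
\[
\int_{\Omega_1}(v^{i-1}+hf^i)<\cR^+(\Omega_1)+h\cR^+(\Omega_2).
\]
Indeed, either the right side is infinite, or $\int v^{i-1}\le\cR^+(\Omega_1)<\infty$ and $\int f^i<b^+=\cR^+(\Omega_2)$. The lower bound in \eqref{range} holds in the same way. So Theorem \ref{oper} provides $v^i\in\cC_{\Omega_1}\cap L^{p'}(\Omega_1)$ solving \eqref{scheme}. Theorem \ref{semigroup} gives the unique mild solution, and \eqref{Tcontr} follows as in the previous proof.

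The zero data satisfy the hypotheses of the first assertion, and their solution is $0$. Comparing $v$ with it in both directions, we get $\int v(t)^\pm\le\int v_0^\pm+\int_0^T\!\int f^\pm$. Thus \eqref{small} implies \eqref{inside}. Under \eqref{reg} no truncation is needed and $(f_h)$ is bounded in $L^{p'}(0,T;L^{p'}(\Omega_1))$, so Proposition \ref{strong} applies.
\end{proof}

\begin{remark}
The second Neumann operator $\mathcal N_2^{\ap}$ of \cite{MST,ST} is obtained by integrating only over $\Omega_1$ in \eqref{defA} when $x\in\Omega_2$. This replaces $\mu$ by its restriction to $(\Omega\times\Omega)\setminus(\Omega_2\times\Omega_2)$, which is again symmetric with marginals at most $\nu$. All the proofs above apply unchanged whenever \eqref{poinc} holds for this measure. For the stationary problem, the corresponding extension is noted in \cite[Subsection 2.3]{ST}.
\end{remark}

\end{document}
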